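\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\la{\lambda}

\begin{document}

\title{Sign changes of the derivatives of flat and of compactly supported functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how few sign changes the derivatives of a nontrivial smooth function can have in two situations: when the function is flat at a point of a bounded interval, and when it has compact support. Let $(d_k)$ be a nondecreasing sequence of integers with $0\le d_k\le k$. We prove that there is a flat function whose $k$-th derivative has at most $k-d_k$ sign changes for every $k$ if and only if $\sum d_k/k^2<\infty$. The same condition characterizes the existence of a compactly supported function with at most $2k-d_k$ sign changes. This gives an exact quantitative form to the theorem, conjectured by I.~J.~Schoenberg and proved by I.~I.~Hirschman, that no bell-shaped function has compact support. If only a lacunary sequence of derivatives is controlled, summability has to be replaced by square summability, and this is again optimal. We also answer a question of H.~Kodama, K.~Masuda and Y.~Mitsumatsu on the location of the zeros of the derivatives of a flat function.
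\end{abstract}

\section{Introduction}

In his lectures of 1926, S.~Bernstein~\cite{Be} showed that a smooth function is analytic on an interval where none of its derivatives changes sign. In particular, such a function cannot be flat at an interior point (that is, vanish there with all its derivatives) unless it is identically zero. So, a restriction on the number $Z_k$ of sign changes of $f^{(k)}$ can do the work which, in the Denjoy--Carleman theorem, is done by a restriction on the size of $f^{(k)}$.

In 1942, G.~P\'olya and N.~Wiener~\cite{PW} started to study how the growth of $Z_k$ affects the analytic character of $f$. They proved that a periodic function with $Z_k=o(k^{1/2})$ is entire, and G.~Szeg\H{o}~\cite{Sz} weakened the hypothesis to $Z_k<k/\log k$. For functions on an interval, A.~C.~Schaeffer~\cite{Sc} obtained analyticity when $(Z_k)$ is bounded. The general problem is described in P\'olya's address~\cite{Po} of 1943.

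Linear growth of $Z_k$ appeared in the theory of total positivity. A nonnegative function on $\R$ which tends to $0$ at infinity is called bell-shaped if $Z_k=k$ for every $k$, the least value that Rolle's theorem permits. A bell-shaped function may have a flat point, as the L\'evy density $x^{-3/2}e^{-1/x}$, $x>0$, shows. I.~J.~Schoenberg conjectured that it cannot have compact support, and I.~I.~Hirschman~\cite{Hi} proved this in 1950. All the bell-shaped functions were eventually described by M.~Kwa\'snicki and T.~Simon~\cite{KS}, whose arguments use the whole real line and the exact equality $Z_k=k$.

The local problem was taken up in 2018 by H.~Kodama, K.~Masuda and Y.~Mitsumatsu~\cite{KMM}. They showed that, if $f$ is flat at $0$, the number of zeros of $f^{(k)}$ in $(0,1)$ tends to infinity. They also asked whether the largest of these zeros can tend to $0$, and expected a negative answer~\cite[Problem~8.2]{KMM}.

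As far as we know, the following questions have remained unanswered:
\begin{itemize}
\item[(i)] Which bounds on $Z_k$ rule out flat points? In other words, what is the counterpart of the Denjoy--Carleman condition for sign changes?
\item[(ii)] Since $Z_k=k$ is impossible for a compactly supported function, what is the slowest possible growth of $Z_k$ in this case?
\item[(iii)] Can all the zeros of the derivatives of a flat function converge to the flat point?
\end{itemize}

Section~\ref{secPre} contains the notation and a factorization of Cauchy transforms. In Section~\ref{secCon} we construct flat functions from M\"untz series, and show in Theorem~\ref{thKMM} that the answer to (iii) is affirmative, with any prescribed speed of convergence.

The main work is the proof of the lower bounds in Section~\ref{secLow}. For an arbitrary flat function, the numbers $(1-Z_k/k)^+$ are square summable along every lacunary sequence (Theorem~\ref{thL2}), and no more can be said (Theorem~\ref{thL2sharp}). This is not enough for (i), and the derivatives of different orders have to be made to interact. We do so in Theorem~\ref{thL1}: if $Z_k$ never exceeds $k$ by much, then these numbers are summable.

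The answers to (i) and (ii) are deduced in Section~\ref{secSol}. For a nondecreasing sequence of integers $0\le d_k\le k$, Theorems~\ref{thFlat} and~\ref{thBump} state that
$$
\sum_{k=1}^\infty\frac{d_k}{k^2}<\infty
$$
is necessary and sufficient for the existence of a nontrivial flat function with $Z_k\le k-d_k$, and also for that of a nontrivial compactly supported function with $Z_k\le 2k-d_k$.

\section{Preliminaries}\label{secPre}

\subsection{Notation}

Functions of a real variable are real valued, and \emph{nontrivial} means not identically zero. We write $x^+=x_+=\max(x,0)$ and $x^-=(-x)^+$. The circle $\T=\R/2\pi\mathbb{Z}$ is represented by $[-\pi,\pi]$. The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless otherwise stated.

\begin{defi}
A real sequence $(x_k)_{k\ge0}$ is \emph{negligible} if
$$\sum_{k=1}^\infty \frac1{k^2}\max_{l\le k}|x_l|<\infty.$$
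\end{defi}

For any integer $A\ge2$, this is equivalent to $\sum_jA^{-j}\max_{l\le A^j}|x_l|<\infty$. Negligible sequences are $o(k)$, they form a vector space, and the property does not depend on finitely many terms.

\subsection{Sign changes and edge functions}

For $g$ continuous on an interval $I$, let $Z(g;I)$ be the supremum of the $n\ge0$ for which there are $x_0<\dots<x_n$ in $I$ with $g(x_{l-1})g(x_l)<0$ for $1\le l\le n$. We put $Z_k(f;I)=Z(f^{(k)};I)$. The following facts are elementary.
\begin{itemize}
\item[(a)] If $g_n\to g$ pointwise, then $Z(g;I)\le\liminf Z(g_n;I)$.
\item[(b)] $Z_k(f;I)\le Z_{k+1}(f;I)+1$. If $f$ is nontrivial and has compact support, then $Z_k(f;\R)\ge k$.
\item[(c)] If $Z(g;I)=n<\infty$, there is a monic polynomial $P$ of degree $n$ such that $Pg$ does not change sign in $I$, and each root of $P$ lies between two points where $g\ne0$. We call $P$ a \emph{sign polynomial} of $g$. It has at least $Z(g;J)$ roots in any subinterval $J$.
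\end{itemize}

\begin{defi}
An \emph{edge function} is a nondecreasing $f\in C^\infty([-1,1])$ with $f=0$ on $[-1,0]$, $f>0$ on $(0,1]$ and $f(1)=1$. For such a function we write $Z_k(f)=Z_k(f;(-1,1))=Z_k(f;(0,1))$.
\end{defi}

\begin{rema}\label{remEdge}
Let $f$ be nontrivial and flat at a point of an open interval $I$, with $Z_k(f;I)<\infty$ for some $k\ge1$. After a reflection if necessary, there is a flat point $a\in I$ such that $f$ vanishes identically on no interval $(a,a+\eps)$. By (b), $f$ is monotone on $[a,a+\eps]$ for small $\eps$. Then $f(a+\eps x)/f(a+\eps)$, extended by $0$ to $x<0$, is an edge function, and its derivatives have $Z_k(f;(a,a+\eps))$ sign changes.
\end{rema}

\subsection{Cauchy transforms and their factorization}

For $f\in C^\infty([-1,1])$ and $k\ge1$ we define, off the support of $f'$,
$$
G_k(w)=\int_{-1}^1\frac{f'(x)}{(x-w)^k}\,dx,\qquad\text{so that}\qquad G_k'=kG_{k+1}.
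$$
Multiplying $f^{(k)}$ by its sign polynomial produces a positive measure. This is a classical device, and it is combined with Cauchy transforms and exponential representations in~\cite{KS}, following ideas of~\cite{Hi}. We need a local version.

\begin{lemma}\label{lemFact}
Suppose that $\int_{-1}^1|f'|\le1$ and $Z=Z_k(f;(-1,1))<\infty$, and let $P_k$ be a sign polynomial of $f^{(k)}$. Put $E=[0,1]$ if $f$ is an edge function, and $E=[-1,1]$ otherwise. Then
$$
P_kG_k=B_ke^{L_k},\qquad L_k(w)=\int_E\frac{g(x)}{x-w}\,dx,\quad 0\le g\le1,
$$
where $B_k$ is holomorphic in the unit disc and $|B_k(w)|\le C^{k+Z}$ for $|w|\le3/4$. Moreover, with $D=\operatorname{dist}(w,E)$,
\begin{equation}\label{eqL}
|L_k(w)|\le2+2\log^+(2/D),\qquad |L_k'(w)|\le C/D,\qquad |L_k''(w)|\le C/D^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(x)=\pm P_k(x)(1-x^2)^k$, with the sign which makes $d\mu=Qf^{(k)}dx/(k-1)!$ a nonnegative measure. The difference $(Q(w)-Q(x))/(x-w)$ is a polynomial. Differentiating it $k-1$ times in $x$, and integrating by parts against $f'$, we obtain
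$$
Q(w)G_k(w)=R(w)+\int_E\frac{d\mu(x)}{x-w}
$$
with a real polynomial $R$.

Approximate $\mu$ weakly by measures with positive masses at points $x_1<\dots<x_n$ of $E$, and let $\Psi_n$ be the corresponding right-hand side. It has a zero $y_l\in(x_l,x_{l+1})$ for each $l<n$. Put $y_n=1$, and let $g_n$ be the indicator function of $\bigcup_l(x_l,y_l)$. Then
$$
(w-1)\Psi_n(w)=S_n(w)\prod_{l=1}^n\frac{y_l-w}{x_l-w}=S_n(w)\exp\int_E\frac{g_n(x)}{x-w}\,dx,
$$
with polynomials $S_n$ of bounded degree. Along a subsequence, $g_n\to g$ in the weak-$*$ topology of $L^\infty$. Hence $(w-1)QG_k=Se^{L_k}$ for a polynomial $S$.

The bounds~\eqref{eqL} follow from $|x-w|\ge\max(D,|x-x^*|)$, where $x^*$ is the point of $E$ nearest to $w$. On $|w|=2$ we have $|G_k|\le1$, and so $|S|\le C^{k+Z}$ on this circle and inside it. It remains to take $B_k=\pm S/((w-1)(1-w^2)^k)$.
\end{proof}

The next estimate is a standard case of the two-constants theorem.

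\begin{lemma}\label{lemSlit}
Let $0<a<1$, and let $U\le1$ be subharmonic in the unit disc with $U\le0$ on $(-1,-a]$. Then $U(z)\le2\sqrt{|z|+a}$.
\end{lemma}

\begin{proof}
The map $\zeta=(z+a)/(1+az)$ sends $(-1,-a]$ onto $(-1,0]$, and $|\zeta|\le|z|+a$. In the disc slit along $(-1,0]$, the harmonic measure of the unit circle is $\frac4\pi\Re\arctan\sqrt\zeta\le\frac4\pi\sqrt{|\zeta|}$.
\end{proof}

\section{Construction of flat functions with few sign changes}\label{secCon}

Up to a logarithmic change of variable, the functions below are primitives of the one-sided P\'olya frequency functions, see~\cite{HW}. We take integer exponents, so that differentiation removes terms.

\begin{prop}\label{propMuntz}
Let $0=\la_0<\la_1<\cdots$ be integers with $\sum_{j\ge1}1/\la_j<\infty$, and put $\nu(k)=\#\{j\ge0:\la_j<k\}$. There is $\varphi\in C^\infty([0,\infty))$, vanishing on $[1,\infty)$ and given near $0$ by a convergent series $1+\sum_{j\ge1}c_jx^{\la_j}$, such that
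$$Z_k(\varphi;(0,\infty))\le k-\nu(k),\qquad k\ge0.$$
\end{prop}

\begin{proof}
Let $E_1,E_2,\dots$ be independent exponential random variables of mean $1$. For $x>0$, let $\varphi_n(x)$ be the probability that $\sum_{j\le n}E_j/\la_j\le-\log x$. Then $\varphi_n=0$ on $[1,\infty)$, while on $(0,1]$
$$
\varphi_n(x)=1+\sum_{j=1}^nc_{j,n}x^{\la_j},\qquad c_{j,n}=-\prod_{1\le l\le n,\ l\ne j}\Big(1-\frac{\la_j}{\la_l}\Big)^{-1}.
$$
This polynomial has a zero of order $n$ at $1$. The series $\sum E_j/\la_j$ converges almost surely, and the characteristic functions $\prod_{j\le n}(1-i\xi/\la_j)^{-1}$ decrease in modulus with $n$. By Fourier inversion and dominated convergence, $\varphi_n$ tends to a function $\varphi\in C^\infty((0,\infty))$, and each derivative converges locally uniformly.

In $|c_{j,n}|$, the factors with $\la_l>2\la_j$ contribute at most $\exp(2\la_j\sum_l1/\la_l)$. As the exponents are distinct integers, the other factors contribute at most $((2\la_j)^{\la_j}/\la_j!)^2\le(2e)^{2\la_j}$. This gives the expansion at $0$, with $c_j=\lim_nc_{j,n}$.

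For $n>k$, the polynomial $\varphi_n^{(k)}$ has $n+1-\nu(k)$ terms. By Descartes' rule it has at most $n-\nu(k)$ positive zeros, of which $n-k$ are at $1$. So at most $k-\nu(k)$ lie in $(0,1)$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lemExp}
If $(d_k)$ is a negligible nondecreasing sequence of integers with $0\le d_k\le k$, the exponents in Proposition~\ref{propMuntz} can be chosen so that $\nu(k)\ge d_k$ for every $k$.
\end{lemma}

\begin{proof}
We may replace $d_k$ by $\max(d_k,\lfloor\sqrt k\rfloor)$. Put $\kappa_n=\min\{k:d_k\ge n\}$, so that $\kappa_1=1$, $\kappa_n\ge n$ and $\sum1/\kappa_n\le\sum d_k/k^2<\infty$. In particular $n/\kappa_n\to0$. The integers
$$\la_{n-1}=n-1+\min_{m\ge n}(\kappa_m-m),\qquad n\ge1,$$
increase strictly from $0$. They satisfy $\la_{n-1}<\kappa_n$, which gives $\nu(k)\ge d_k$. They also satisfy $\la_{n-1}\ge\kappa_n/2$ for large $n$, which gives the summability.
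\end{proof}

Very sparse exponents answer the question of Kodama, Masuda and Mitsumatsu.

\begin{theo}\label{thKMM}
Let $0<\eps_k<1$ for $k\ge1$. There is a nontrivial $f\in C^\infty([0,1])$, flat at $0$, such that for every $k\ge1$ the zeros of $f^{(k)}$ in $(0,1]$ are finite in number and lie in $(0,\eps_k)$.
\end{theo}

\begin{proof}
Put $\la_0=0$, $\la_1=1$, and choose $\la_{j+1}\ge4\la_j$ so large that
$$
2\sum_{m\ge\la_{j+1}}m^k(1-\eps_k/2)^{m-\la_j}<\la_j^{-j}\qquad\text{for }\la_{j-1}<k\le\la_j.
$$
The formula for the coefficients gives $\la_j^{-j}\le|c_{j,n}|\le2$, so the series represents $\varphi$ on $[0,1)$. If $\la_{j-1}<k\le\la_j$ and $0<x\le1-\eps_k/2$, the first nonzero term of the series of $\varphi^{(k)}(x)$ is larger in modulus than the sum of the others. Hence the $k$-th derivative of $f(x)=\varphi(1-x/2)$ has no zeros in $[\eps_k,1]$. Since $f$ is analytic on $(0,1]$ and is not a polynomial, $f^{(k+1)}$ changes sign between any two zeros of $f^{(k)}$. By Proposition~\ref{propMuntz}, there are finitely many of them.
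\end{proof}

If $\eps_k\to0$, the set of all these zeros has no accumulation point other than $0$. This also settles the second form of the question in~\cite{KMM}.

\section{Lower bounds for the number of sign changes}\label{secLow}

\subsection{Arbitrary flat functions}

We start with the information carried by a single derivative. It takes the form of an inequality of Markov type.

\begin{prop}\label{propMarkov}
Let $f\in C^\infty([-1,1])$ with $\int_{-1}^1|f'|\le1$, and suppose that $Z_k(f;(-1,1))=k-d$ with $d\ge4$. Then, for $n=d-3$,
$$|f^{(n)}(x)|\le k^4\,(Ck^2/d)^n,\qquad |x|\le1/4.$$
\end{prop}

\begin{proof}
Fix $x$, put $r=d/(8k)$, and apply Lemma~\ref{lemFact}. We have $|B_k|\le e^{C_0k}$ for $|w|\le3/4$, with $C_0$ absolute. For $0<|y|\le1/2$ we have $|G_k(x+iy)|\le|y|^{-k}$ and $|e^{\pm L_k(x+iy)}|\le30y^{-2}$. As $P_k$ has real roots and degree less than $k$, the quantity $|P_k(x+iy)||y|^{-k}$ decreases with $|y|$. Therefore
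$$
|B_k(x+iy)|\le M:=30r^{-2-k}|P_k(x+ir)|,\qquad r\le|y|\le1/2,
$$
and $M\ge1$. We apply Lemma~\ref{lemSlit}, with $a=4r^2$, to
$$U(z)=\frac1{C_0k}\max_\pm\log\frac{|B_k(x\pm\sqrt z/2)|}{M},$$
and get $|B_k(x+iy)|\le C^dM$ for $0<y\le r$. For these $y$ we also have $|P_k(x+ir)/P_k(x+iy)|\le(r/y)^{k-d}$, so that
\begin{equation}\label{eqVert}
y^k|G_k(x+iy)|\le C^dr^{-4}(y/r)^{d-2},\qquad 0<y\le r.
\end{equation}
Now $\Im G_1$ is $\pi$ times the Poisson integral of $f'$, so $(n-1)!\,\Im G_n(x+iy)\to\pi f^{(n)}(x)$ as $y\downarrow0$. Integrating $G_k$ from infinity $k-n$ times, we find
$$
\pi|f^{(n)}(x)|\le\frac{(k-1)!}{(k-n-1)!}\int_0^\infty y^{k-n-1}|G_k(x+iy)|\,dy\le k^n\,(C^dr^{-4}+1)\,r^{-n}.
$$
Here we used~\eqref{eqVert} for $y\le r$, and $y^k|G_k|\le1$ for $y>r$. Since $d\le4n$, the result follows.
\end{proof}

We will use the Denjoy--Carleman theorem in the following form.

\begin{theo}[\cite{Ho}, Theorem 1.3.8]\label{thDC}
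Let $f$ be smooth and nontrivial on a compact interval, and flat at one of its points. If $\beta_n=\inf_{m\ge n}(\max|f^{(m)}|)^{1/m}$, then $\sum_{n\ge1}1/\beta_n<\infty$.
\end{theo}

\begin{theo}\label{thL2}
Let $f$ be an edge function, and let $(k_j)$ be positive integers with $k_{j+1}\ge2k_j$. Then the numbers $\delta_j=(1-Z_{k_j}(f)/k_j)^+$ satisfy $\sum_j\delta_j^2<\infty$.
\end{theo}

\begin{proof}
The indices with $\delta_j<k_j^{-1/2}$ give a finite sum, and we discard them. For the other large $j$, Proposition~\ref{propMarkov} shows that on $[-1/4,1/4]$ we have $\beta_n\le Ck_j/\delta_j$ for all $n\le\delta_jk_j-3$. So the set
$$\{(s,t):s>0,\ 0<t<C/\beta_{\lceil s\rceil}\}$$
contains the triangles $\{0<s<\delta_jk_j/2,\ s<k_j^2t<2s\}$. These are disjoint and have area $\delta_j^2/8$, while the set has finite area by Theorem~\ref{thDC}.
\end{proof}

\begin{coro}\label{corLiminf}
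For every edge function $f$ and $0<\eps\le1$, $\liminf Z_k(f;(0,\eps))/k\ge1$. For every nontrivial smooth $f$ with compact support, $\liminf Z_k(f;\R)/k\ge2$.
\end{coro}

\begin{proof}
For the first statement, apply Theorem~\ref{thL2} to $f(\eps x)/f(\eps)$. For the second, apply Remark~\ref{remEdge} on disjoint intervals at the two ends of the support.
\end{proof}

The square in Theorem~\ref{thL2} cannot be removed. It is the same square that appears in approximation by incomplete polynomials.

\begin{theo}[\cite{SV}, \cite{vG}]\label{thSV}
Let $0<\theta<1$, and let $\chi\in C([0,1])$ vanish on $[0,\theta^2]$. Then $\chi$ is the uniform limit on $[0,1]$ of real polynomials $x^{s_n}R_n(x)$ of degree at most $n$, along a sequence $n\to\infty$ with $\liminf s_n/n\ge\theta$.
\end{theo}

\begin{theo}\label{thL2sharp}
If $\delta_j\ge0$ and $\sum_{j\ge1}\delta_j^2<\infty$, there are an edge function $f$ and integers $k_j$, with $k_{j+1}\ge2k_j$, such that $Z_{k_j}(f)\le(1-\delta_j)k_j$ for all large $j$.
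\end{theo}

\begin{proof}
We may assume that $\delta_j\le1/4$. Put $\theta_j=\delta_j+2^{-j-1}$, and define $a_1=0$ and $1-a_j=(1-\theta_{j+1}^2)(1-a_{j+1})$. Then $a_j$ decreases to a finite limit $a$. All norms below are taken on $[a-1,1]$.

We construct functions $F_j=(x-a_j)_+^{p_j}Q_j$, where $Q_j$ is a polynomial with $Q_j(a_j)>0$, and integers $k_j>p_j+\deg Q_j$, such that, with $k_0=1$:
\begin{itemize}
\item[(1)] $p_j\ge\delta_jk_j$ and $p_j>2k_{j-1}$;
\item[(2)] for $1\le l<j$, $F_j^{(k_l)}$ has fewer than $k_l-p_l$ zeros in $(a_j,1]$, counted with multiplicity;
\item[(3)] $\|F_j-F_{j-1}\|_{C^{2k_{j-2}}}\le2^{-j}$ if $j\ge2$.
\end{itemize}
We start with $F_1=x_+^3$ and $k_1=4$. Given $F_j$, write $k=k_j$, $r=k-1-p_j$ and $m=2k_{j-1}$. Choose $\gamma\in(0,1)$ such that the derivatives of $F_j$ of order at most $m$ are positive on $(a_j,a_j+\gamma]$.

The distribution $F_j^{(k)}$ is a combination of derivatives of order at most $r$ of the Dirac mass at $a_j$, and the coefficient of order $r$ is positive. Let $\beta$ be the multiple of $(x(1-x))_+^{r+1}$ with integral $1$, and put $F=F_j*\eps^{-1}\beta(\cdot/\eps)$. Then $F\in C^k$, its derivatives of order at most $m$ are positive on $(a_j,a_j+\gamma]$, and $F\to F_j$ in $C^m$ as $\eps\to0$. Moreover, $F^{(k)}$ vanishes outside $(a_j,a_j+\eps)$, and
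$$
F^{(k)}(a_j+\eps x)=\eps^{-r-1}x(1-x)\big(S(x)+O(\eps)\big),\qquad 0\le x\le1.
$$
Here $S$ has degree $r$, it has $r$ simple roots in $(0,1)$ by Rolle's theorem, and $S(0)>0$. The term $O(\eps)$ is a polynomial of bounded degree with coefficients $O(\eps)$. So, for small $\eps<\gamma$, we have $F^{(k)}=P\chi^2$, where $\chi$ is continuous and vanishes for $x\le a_j$, and $P$ is a polynomial of degree $r$ which is positive on some $(-\infty,a_j+\eps']$, $0<\eps'<\gamma$.

We transfer Theorem~\ref{thSV}, with $\theta=\theta_{j+1}$, to $[a_{j+1},1]$. It shows that $\chi^2$ can be uniformly approximated by functions
$$\psi=(x-a_{j+1})_+^{2s}(R^2+\eta),\qquad \eta>0,\quad \deg R\le n-s,\quad s\ge\max(\delta_{j+1}n,k).$$
Let $F_{j+1}$ be the $k$-fold primitive of $P\psi$ which vanishes for $x\le a_{j+1}$. It is as close as we wish to $F$ in $C^k$. Put $p_{j+1}=2s+k$ and $k_{j+1}=2n+2k$. Then (1) holds, (2) holds for $l=j$, and (3) holds if both approximations are good enough.

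For $l<j$ we check (2) on three intervals. On $(a_{j+1},a_j+\eps']$, $F_{j+1}^{(k_l)}$ is positive because $P\psi$ is. On $[a_j+\eps',a_j+\gamma]$ it is positive because it is close to $F^{(k_l)}$. On $[a_j+\gamma,1]$ it is $C^{k_l}$-close to $F_j^{(k_l)}$, whose zeros have multiplicity less than $k_l$, so by Rolle's theorem it has no more zeros than that function.

The limit of the $F_j$ is smooth, vanishes for $x\le a$, and is at least $1/2$ at $1$. Its derivative of order $k_j$ has at most $k_j-p_j\le(1-\delta_j)k_j$ sign changes. Remark~\ref{remEdge} provides the edge function.
\end{proof}

\subsection{Flat functions with a negligible excess of sign changes}

The previous construction does not control the derivatives of intermediate order. When these are controlled, the conclusion improves. We treat several functions at once, because the two ends of a compact support may share the available sign changes in any way.

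\begin{theo}\label{thL1}
Let $f_1,\dots,f_q$ be edge functions such that the sequence $\big(\sum_iZ_k(f_i)-qk\big)^+$ is negligible. Then $(Z_k(f_i)-k)$ is negligible for each $i$.
\end{theo}

The proof occupies the rest of this subsection. We will measure, on an annulus around a suitable centre $\rho$, how far $\log|G_k(w)|$ is from $-k\log|w-\rho|$. Shrinking the annulus by a factor $A$ multiplies this deviation by at most $C\log A$ (Lemma~\ref{lemIn}). Increasing the order from $k$ to $Ak$ carries the deviation back to the original annulus (Lemma~\ref{lemOut}). Since $C\log A<A/2$ for large $A$, this yields a convergent recursion.

From now on, $C$ may depend on $q$ but on nothing else. We write $f$ for any of the $f_i$. Each of them has its own $G_k$, $P_k$, $\rho$ and so on, and $\sum_i$ denotes the sum over the $q$ functions. We fix a nonnegative, nondecreasing, negligible sequence $(e_k)$ with
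\begin{equation}\label{eqHyp}
\textstyle\sum_iZ_k(f_i)\le qk+e_k.
\end{equation}
By Corollary~\ref{corLiminf},
\begin{equation}\label{eqConc}
Z_k(f)=k+o(k),\ \text{and for each }\eps>0\text{ only }o(k)\text{ roots of }P_k\text{ lie outside }(0,\eps).
\end{equation}

For $s>0$, let $\rho(s)$ be a point where $sx-\log f(x)$ attains its minimum on $(0,1]$, and put $\omega(s)=-\log f(\rho(s))$.

\begin{lemma}\label{lemCentre}
The function $\rho$ is nonincreasing and tends to $0$, and
\begin{equation}\label{eqRho}
0\le s(\rho(s)-\rho(s'))\le\omega(s')-\omega(s)\le s'(\rho(s)-\rho(s')),\qquad s<s'.
\end{equation}
If $\rho=\rho(s)$ and $a\ge\max(2\rho,4k/s)$, then $e^{-\omega(s)}\le a^kG_k(\rho-a)\le2$.
\end{lemma}

\begin{proof}
The last two inequalities in~\eqref{eqRho} express the minimality of $\rho(s)$ and $\rho(s')$, and they imply the first one. Since $s\rho(s)\le sx-\log f(x)$ for every $x\in(0,1]$, we have $\rho(s)\to0$.

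In $a^kG_k(\rho-a)=\int_0^1(1+(x-\rho)/a)^{-k}f'(x)\,dx$, the part $x>\rho$ lies between $0$ and $1-f(\rho)$. The part $x<\rho$ is at least $f(\rho)$. For $0\le t\le\rho$ we have $(1-t/a)^{-k}\le e^{st/2}$ and $f(\rho-t)\le f(\rho)e^{-st}$. So this part is at most
\[
\int_0^\rho e^{st/2}f'(\rho-t)\,dt=f(\rho)+\frac s2\int_0^\rho e^{st/2}f(\rho-t)\,dt\le2f(\rho).\qedhere
\]
\end{proof}

Let $A\ge100$ be an integer and let $0<b<10^{-3}$. Both will be chosen later, first $A$ and then $b$. We put
$$
s_j=250A^{j+2}/b,\qquad p_j=A^{j/2}+e_{A^{j+1}}+\textstyle\sum_i\omega(s_j).
$$
By~\eqref{eqRho}, $\sum_j(\omega(s_{j+1})-\omega(s_j))/s_{j+1}\le1$. Hence $(p_j)$ is nondecreasing and
\begin{equation}\label{eqSum}
\sum_jp_j/A^j<\infty.
\end{equation}

At \emph{stage} $j$ we write $K=A^j$, $p=p_j$ and $\rho=\rho(s_j)$, and we consider the orders $K\le k\le AK$. We always assume that $j$ is large, depending on $A$, $b$ and the $f_i$. We use the coordinate
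$$w=\rho+be^\tau,\qquad \tau=t+i\theta,\qquad -\log A-4\le t\le4,\quad\theta\in\T,$$
and double integrals are taken with respect to $dt\,d\theta$. Define
$$
H_k(\tau)=(\rho-w)^kG_k(w),\qquad v_k=\log|H_k|=u_k+\ell_k,
$$
where, according to Lemma~\ref{lemFact},
$$
u_k=\log\big|B_k(w)(w-\rho)^k/P_k(w)\big|,\qquad \ell_k=\Re L_k(w).
$$
For large $j$ we have $be^t\ge2\rho$ throughout this range. So the roots of $P_k$ in the range lie on $\theta=0$, and $\operatorname{dist}(w,[0,1])\ge c|w-\rho||\theta|$. Since $p_j\to\infty$, \eqref{eqL} and Lemma~\ref{lemCentre} give
\begin{equation}\label{eqEll}
|\nabla\ell_k|\le\frac C{|\theta|},\qquad|\nabla^2\ell_k|\le\frac C{\theta^2},\qquad\|\ell_k\|_{L^1}+\|\ell_k\|_{L^2}\le p,\qquad|u_k(t+i\pi)|\le2p.
\end{equation}

We first show that the positive part of $v_k$ controls everything else.

\begin{lemma}\label{lemLoc}
Let $J$ be an interval in the range of $t$, of half-length $\la\in[1/2,2]$. Let $J'$ be the concentric interval of half-length $\la-\eta$, $0<\eta<\la$, and put $Y=p+\sum_i\iint_{J\times\T}v_k^+$. Then each of the following is at most $C\eta^{-6}Y$:
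\begin{itemize}
\item[(i)] $\iint_{J'\times\T}|u_k|$;
\item[(ii)] $|Z_k(f)-k|$;
\item[(iii)] the number of zeros of $B_k$ with $|w-\rho|\le be^{\sup J'}$, and the number of roots of $P_k$ with $|w-\rho|\ge be^{\inf J'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t_0$ be the centre of $J$ and $M=\pi/\la$. Put $\chi(t)=\cos^4(M(t-t_0)/2)$ on $J$ and $\chi=0$ elsewhere, so that $\chi''\ge-M^2\chi$. The function $\psi=\chi(t)(\cosh M\theta-1)$ is nonnegative, vanishes on $\theta=0$, and satisfies $M^2\chi\le\Delta\psi\le C$ for $|\theta|<\pi$. The negative part of $\Delta u_k$ is carried by $\theta=0$, so Green's formula gives
$$
\iint u_k\Delta\psi-2M\sinh(M\pi)\int\chi(t)u_k(t+i\pi)\,dt=\int\psi\,d(\Delta u_k)\ge0.
$$
With~\eqref{eqEll} we deduce that $\iint\chi u_k^-\le CY$, and so $\iint\chi|u_k|\le CY$. This proves (i).

Let $m(t)$ be the mean of $u_k$ over $\T$. Let $n(t)$ and $z(t)$ count the zeros of $B_k$ and of $P_k$ in $|w-\rho|\le be^t$. Jensen's formula says that
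$$m'(t)=n(t)+k-z(t)$$
for almost every $t$. We integrate $m'$ by parts against a nonnegative bump function of integral $1$, supported in either of the intervals of length $\eta/2$ adjacent to $J'$. Since $\chi\ge c\eta^4$ there, we find $t_-<\inf J'$ and $t_+>\sup J'$ with $m'(t_\pm)\le C\eta^{-6}Y$.

In particular $k-Z_k(f)\le m'(t_-)\le C\eta^{-6}Y$ for each of the $q$ functions. By~\eqref{eqHyp}, $Z_k(f)-k$ has a bound of the same form, and (ii) follows. Finally,
$$n(t_+)\le m'(t_+)+Z_k(f)-k,\qquad Z_k(f)-z(t_-)\le m'(t_-)+Z_k(f)-k,$$
which gives (iii).
\end{proof}

The recursion will be written for the following quantity, computed at stage $j$:
$$T_j=\sum_i\iint_{|t|<1/2}v_K^+.$$

\begin{lemma}\label{lemIn}
At stage $j$,
$$\sum_i\iint_{|t+\log A|<3}|v_K|\le C(T_j+p)\log A.$$
\end{lemma}

\begin{proof}
Put $Y=T_j+p$, $\zeta=e^\tau$, $r_1=e^{-1/4}$ and $r_2=e^{1/4}$. In the variable $\zeta$, the roots of $P_K$ are real numbers $\xi\ge-\rho/b$. Lemma~\ref{lemLoc}, with $J=(-1/2,1/2)$ and $\eta=1/4$, allows us to write
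$$
u_K=W+\Pi+h\quad\text{in }|\zeta|<r_2,\qquad W(\zeta)=-\sum_{|\xi|<r_1}\log|1-\xi/\zeta|.
$$
Here $h$ is harmonic, and $\Pi$ is a sum of at most $CY$ terms $\pm\log|\zeta-\zeta_0|$ with $|\zeta_0|<r_2$. These terms come from the zeros of $B_K$, from the roots with $r_1\le|\xi|<r_2$, and from $(K-\#\{|\xi|<r_1\})\log|\zeta|$.

On $r_1<|\zeta|<r_2$, the function $W+h$ is harmonic with $L^1$ norm at most $CY$. So it and its gradient are at most $CY$ on the unit circle. Since $W$ is harmonic in $|\zeta|>r_1$ and vanishes at infinity, the mean of $W+h$ on that circle is $h(0)$, and the Cauchy integral of $\partial_\zeta(W+h)$ over it equals $\partial_\zeta h$ inside. Therefore $|h|\le CY$ for $|\zeta|\le1/2$.

By averaging we can choose $a\in[1/A,2/A]$ with $|\Pi(-a)|+|\Pi(-a/2)|\le CY\log A$. By the last bound in~\eqref{eqEll}, the same estimate holds for $|W(-a)|+|W(-a/2)|$. The numbers $\alpha=\xi/a$, $|\xi|<r_1$, are real, and $\alpha\ge-1/4$ for large $j$. Hence
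$$
c\sum\log(1+\alpha^2)\le\sum\log\Big(1+\frac{\alpha^2}{1+2\alpha}\Big)=W(-a/2)-2W(-a)\le CY\log A.
$$
Now
$$
W(az)+W(-a)\Re\frac1z=-\sum\Big(\log\Big|1-\frac\alpha z\Big|+\log(1+\alpha)\Re\frac1z\Big).
$$
The terms of first order in $\alpha$ cancel, so each summand has $L^1$ norm at most $C\log(1+\alpha^2)$ on $e^{-4}<|z|<e^3$. Thus the integral of $|W|$ over $|t+\log A|<3$ is at most $CY\log A$. The same is clearly true for $\Pi$, $h$ and $\ell_K$.
\end{proof}

Next we let the order vary. Put $\sigma_k=\sum_{l=k}^{AK-1}1/l$, so that $\sigma_{AK}=0$ and $\log A\le\sigma_K\le\log A+1$. Define
$$
V_k(\tau)=v_k(\tau-\sigma_k),\qquad X(\la)=p+\max_{K\le k\le AK}\sum_i\iint_{|t|<\la}V_k^+,\quad1\le\la\le2.
$$

\begin{lemma}\label{lemOut}
If $b$ is small enough, depending only on $A$ and $q$, then $X(1)\le C(T_j+p)\log A$ for all large $j$.
\end{lemma}

\begin{proof}
Let $X_0=p+\sum_i\iint_{|t|<2}V_K^+$. By Lemma~\ref{lemIn}, it is enough to show that $X(1)\le2X_0$.

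\emph{Step 1.} We claim that there is $C_1\ge1$, depending only on $q$, such that
\begin{equation}\label{eqIter}
X(\la)\le X_0+C_1\eta^{-C_1}K^{-1/2}X(\la+\eta)^{3/2},\qquad1\le\la<\la+\eta\le2.
\end{equation}
As $X$ is nondecreasing and $X\ge1$, this is trivial for $\eta<4/K$. So we assume that $\eta\ge4/K$.

From $G_k'=kG_{k+1}$ we get $H_{k+1}=H_k-H_k'/k$. For every complex $z$ one has $\log|1-z|\le-\Re z+2|z|^{3/2}$. With $h=1/k$, it follows that almost everywhere
$$
v_{k+1}(\tau)-v_k(\tau-h)\le\big|v_k(\tau)-h\partial_tv_k(\tau)-v_k(\tau-h)\big|+2h^{3/2}|\nabla v_k(\tau)|^{3/2}.
$$
At the point $\tau-\sigma_{k+1}$, the left-hand side is $V_{k+1}(\tau)-V_k(\tau)$. We estimate the right-hand side separately for $u_k$ and $\ell_k$.

Apply Lemma~\ref{lemLoc} to the intervals $J$, $J'$ of centre $-\sigma_k$ and half-lengths $\la+\eta$, $\la+\eta/2$. Write $Y'$ for quantities of the form $C\eta^{-C}X(\la+\eta)$. On $J'\times\T$, the function $u_k$ is the sum of a harmonic function with $L^1$ norm at most $Y'$ and of at most $Y'$ terms $g=\pm\log|1-e^{\tau-\tau_0}|$, $\Re\tau_0\in J'$. The harmonic function and its derivatives of orders $1$ and $2$ are at most $Y'$ on $|t+\sigma_k|\le\la+\eta/4$. On the same set, each $g$ satisfies
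$$
\|g\|_{L^2}+\|\nabla g\|_{L^{3/2}}\le C,\qquad\|g-h\partial_tg-g(\cdot-h)\|_{L^1}\le Ch^2\log(1/h)\le Ch^{3/2}.
$$
By~\eqref{eqEll}, the contribution of $\ell_k$ on $|\theta|>1/K$ is at most $C(h^2K+h^{3/2}K^{1/2})\le Ch^{3/2}p$. Altogether,
$$
\iint_{|t|<\la,\ |\theta|>1/K}(V_{k+1}-V_k)^+\le k^{-3/2}\,Y'^{\,3/2}.
$$
On the remaining strip $|t|<\la$, $|\theta|\le1/K$, the $L^2$ bounds and the Cauchy--Schwarz inequality give $\iint V_k^+\le K^{-1/2}Y'$ for every $k$. Since $\sum_{k\ge K}k^{-3/2}\le CK^{-1/2}$, we obtain~\eqref{eqIter}.

\emph{Step 2.} We claim that, for fixed $A$ and $b$,
\begin{equation}\label{eqApriori}
X(2)\le C\sqrt b\,AK+o(K),\qquad j\to\infty.
\end{equation}
On $[-3/4,-b]$ we have $|G_k(w)|\le|w|^{-k}$, and $L_k$ is bounded. By~\eqref{eqConc}, $|P_k(w)|\le|w|^ke^{o(k)}$ uniformly there. So $\log|B_k|\le o(k)$ on this segment, while $\log|B_k|\le Ck$ for $|w|\le3/4$. Lemma~\ref{lemSlit} gives
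$$\log|B_k(w)|\le C\sqrt b\,k+o(k),\qquad|w|\le10b,$$
and this disc contains all the annuli involved in $X(2)$. By~\eqref{eqConc}, and because $\rho\to0$, the function $k\log|w-\rho|-\log|P_k(w)|$ has $L^1$ norm $o(k)$ on the unit disc. On our annuli, $dt\,d\theta$ is at most a constant, depending on $A$ and $b$, times the area measure. As $\|\ell_k\|_{L^1}\le p=o(K)$, \eqref{eqApriori} follows.

\emph{Step 3.} We conclude with De Giorgi's iteration. Choose $\eps_0>0$ with $2C_18^{C_1}\sqrt{\eps_0}\le1$. By~\eqref{eqApriori} we can fix $b$ so that $X(2)\le\eps_0K$ for large $j$. Suppose that $X(1)>2X_0$, and put $y_n=X(1+2^{-n})/K$. Then~\eqref{eqIter} yields
$$y_{n+1}\le2C_12^{C_1(n+1)}y_n^{3/2},$$
and by induction $y_n\le\eps_04^{-C_1n}$. This contradicts $y_n\ge p/K>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thL1}]
The quantity $T_{j+1}$ is computed for the order $AK$, but with the centre $\rho'=\rho(s_{j+1})$ instead of $\rho$. For large $j$, the annulus $|t|<1/2$ around $\rho'$ lies in the annulus $|t|<1$ around $\rho$, and the two measures $dt\,d\theta$ differ on it by a factor at most $2$. By~\eqref{eqRho}, the change of centre alters $v_{AK}$ there by at most
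$$CAK(\rho-\rho')/b\le Cs_j(\rho-\rho')\le Cp_{j+1}.$$
So Lemma~\ref{lemOut} gives, for all large $j$,
$$
T_{j+1}\le2X(1)+Cp_{j+1}\le C_2(T_j+p_{j+1})\log A,
$$
where $C_2$ depends only on $q$. We now fix $A$ with $C_2\log A\le A/2$, and then $b$ as in Lemma~\ref{lemOut}. We obtain
$$\frac{T_{j+1}}{A^{j+1}}\le\frac12\,\frac{T_j}{A^j}+\frac{p_{j+1}}{2A^j},$$
and~\eqref{eqSum} implies that $\sum_jT_j/A^j<\infty$. Finally, Lemma~\ref{lemLoc}.(ii), with $J=(-1-\sigma_k,1-\sigma_k)$ and $\eta=1/2$, shows that
$$|Z_k(f)-k|\le CX(1)\le C(T_j+p_j)\log A,\qquad A^j\le k\le A^{j+1}.$$
Hence $(Z_k(f)-k)$ is negligible.
\end{proof}

\section{Necessary and sufficient conditions for flatness and for compact support}\label{secSol}

We can now match the construction of Section~\ref{secCon} with the lower bounds.

\begin{theo}\label{thFlat}
Let $I$ be a bounded open interval and $x_0\in I$. Let $(N_k)_{k\ge0}$ be nonnegative integers such that $(N_k-k)^+$ is negligible, for instance $N_k\le k$. Then the three conditions below are equivalent:
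\begin{itemize}
\item[(i)] Some nontrivial $f\in C^\infty(I)$, flat at $x_0$, has $Z_k(f;I)\le N_k$ for every $k\ge0$.
\item[(ii)] Some nontrivial $f\in C^\infty(I)$, flat at $x_0$, has $Z_k(f;I)\le N_k$ for all large $k$.
\item[(iii)] $\displaystyle\sum_{k=1}^\infty\frac1{k^2}\max_{l\le k}\,(l-N_l)^+<\infty$.
\end{itemize}
\end{theo}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, Remark~\ref{remEdge} gives an edge function $f_1$ with $Z_k(f_1)\le N_k$ for large $k$. By Theorem~\ref{thL1} with $q=1$, the sequence $(k-Z_k(f_1))$ is negligible, and (iii) follows.

If (iii) holds, apply Lemma~\ref{lemExp} to $d_k=\max_{l\le k}(l-N_l)^+$, and let $\varphi$ be given by Proposition~\ref{propMuntz}. With $a=\inf I$, the function $f(x)=\varphi((x-a)/(x_0-a))$ is flat at $x_0$ and has $Z_k(f;I)\le k-d_k\le N_k$.
\end{proof}

For compact support, the inequality $N_k\ge k$ is forced by Rolle's theorem.

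\begin{theo}\label{thBump}
Let $N_k\ge k$ be integers such that $(N_k-2k)^+$ is negligible, for instance $k\le N_k\le2k$. Then the three conditions below are equivalent:
\begin{itemize}
\item[(i)] Some nontrivial $f\in C^\infty(\R)$ with compact support has $Z_k(f;\R)\le N_k$ for every $k\ge0$.
\item[(ii)] Some nontrivial $f\in C^\infty(\R)$ with compact support has $Z_k(f;\R)\le N_k$ for all large $k$.
\item[(iii)] $\displaystyle\sum_{k=1}^\infty\frac1{k^2}\max_{l\le k}\,(2l-N_l)^+<\infty$.
\end{itemize}
\end{theo}

\begin{proof}
Again (i) implies (ii). If (ii) holds, we apply Remark~\ref{remEdge} on disjoint intervals at the two ends of the support. This gives edge functions $f_1,f_2$ with $Z_k(f_1)+Z_k(f_2)\le N_k$ for large $k$. By Theorem~\ref{thL1} with $q=2$, the sequence $(2k-Z_k(f_1)-Z_k(f_2))$ is negligible, and (iii) follows.

Assume (iii), and put $d_k=\max_{l\le k}(2l-N_l)^+$ and $d'_m=\min(m,d_{2m}+1)$. Apply Lemma~\ref{lemExp} to $(d'_m)$, double the resulting exponents, and let $\varphi$ be given by Proposition~\ref{propMuntz}. Then $\nu(k)\ge d'_{\lceil k/2\rceil}$. All the exponents are even, so $f(x)=\varphi(|x|)$ is smooth on $\R$, and it is supported in $[-1,1]$. Let $\epsilon_k$ be $0$ for even $k$ and $1$ for odd $k$. By parity,
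$$Z_k(f;\R)\le2\big(k-d'_{\lceil k/2\rceil}\big)+\epsilon_k.$$
If $d'_{\lceil k/2\rceil}=\lceil k/2\rceil$, the right-hand side equals $k\le N_k$. Otherwise $d'_{\lceil k/2\rceil}\ge d_k+1$, and the right-hand side is less than $2k-d_k\le N_k$.
\end{proof}

Table~\ref{tab} collects these results, together with Corollary~\ref{corLiminf}, for a nondecreasing sequence of integers $0\le d_k\le k$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Flat at a point & Compact support\\ \hline
Least value of $\liminf Z_k/k$ & $1$ & $2$\\ \hline
Bound considered & $Z_k\le k-d_k$ & $Z_k\le2k-d_k$\\ \hline
Attainable if and only if & $\sum d_k/k^2<\infty$ & $\sum d_k/k^2<\infty$\\ \hline
Case $d_k\sim k/\log^\alpha k$, $\alpha>0$ & $\alpha>1$ & $\alpha>1$\\ \hline
\end{tabular}
\caption{Minimal growth of the number of sign changes of the derivatives.}\label{tab}
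\end{table}

\begin{rema}
The assumption on $(N_k-k)^+$ in Theorem~\ref{thFlat} cannot be dropped. Indeed, let $f$ be given by Theorem~\ref{thL2sharp} with $\delta_j=1/j$, and put $N_k=Z_k(f)$. Then (i) holds and (iii) fails. For a completely arbitrary sequence $(N_k)$, condition (iii) is still sufficient and the square summability of Theorem~\ref{thL2} is necessary, but we do not have an exact criterion.
\end{rema}

\end{document}
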